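\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\sech}{\operatorname{sech}}

\begin{document}

\title[Orbital stability for every $b$ and for rough perturbations]
{Orbital stability of smooth solitary waves of the $b$-family: every real $b$ and rough perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the smooth solitary waves of the $b$-family of Camassa--Holm equations on a positive background. For every real $b$, all of them are orbitally stable in the $H^1$ norm of the momentum density. We then remove the derivative from this norm: the waves are stable in a relative entropy which, for $b>1$, amounts to the $L^1+L^2$ distance between momentum densities. The second result holds for all speeds if $b\ge1$ or $b<-1$, and outside a discrete set of speeds if $-1<b<1$. Integrability is not used.
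\end{abstract}
\maketitle

\section{Introduction}

The $b$-family of Camassa--Holm equations ($b$-CH equation) is
\begin{equation}\label{bCH}
m_t+um_x+bmu_x=0,\qquad m=u-u_{xx},
\end{equation}
where $u(t,x)$ is the velocity, $m$ is the momentum density and $b\in\R$. Its integrable members are the Camassa--Holm equation ($b=2$) and the Degasperis--Procesi equation ($b=3$). Conserved quantities for general $b$ were given by Degasperis, Holm and Hone \cite{DHH}.

On the zero background the solitary waves of interest are peakons and, for $b<-1$, stationary leftons. Their stability is studied in \cite{CQ} and in \cite{HL,WLW}, respectively.

On a background $k>0$ the usual phase space is
$$X_k=\{m:\ m-k\in H^1(\R),\ m>0\}.$$
By a \emph{solitary wave} we mean a nonconstant solution $m=\mu(x-ct)$ with $\mu\in X_k$. Such waves are smooth. For $b=2,3$, special conservation laws give their stability in low norms of $u$; see Constantin and Strauss \cite{CS} and Li, Liu and Wu \cite{LLW}. For $b>1$, Lafortune and Pelinovsky \cite{LP} reduced stability in the $H^1$ norm of $m$ to a monotonicity criterion, and Long and Liu \cite{LL} proved that the criterion always holds. Li, Liu, Long and Yang \cite{LLLY} extended this to $0<b\le1$. Integrability has also led to asymptotic stability for $b=2$ \cite{CLLW} and to linear asymptotic stability for $b=3$ \cite{DJL}. We know of no stability result in $X_k$ for $b<0$, and of none for nonintegrable $b$ that allows $m_x$ to be large.

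We show in Lemma \ref{profile} that solitary waves exist exactly when $b\ne0,-1$ and
\begin{equation}\label{range}
\lambda:=\frac{bk}{c-k}\in I_b,\qquad
I_b=\begin{cases}(0,1),& b\ge1\text{ or }b<-1,\\ (\frac{1-b}2,1),&-1<b<1.\end{cases}
\end{equation}
For $b>1$ this is the range $0<k<c/(b+1)$ of \cite{LL}. For $0<b<1$ it includes an upper bound on $c$ that is not stated in \cite{LLLY}. Our first result completes the range of $b$.

\begin{theorem}\label{T1}
Let $b\in\R$ and $k>0$, and let $\mu\in X_k$ be a solitary wave. There are $\delta,C>0$ such that, if $m_0\in X_k$ and $\|m_0-\mu\|_{H^1}<\delta$, the solution of \eqref{bCH} with datum $m_0$ satisfies
$$\sup_{t\in\R}\inf_{y\in\R}\|m(t,\cdot+y)-\mu\|_{H^1}\le C\|m_0-\mu\|_{H^1}.$$
\end{theorem}

For the main result, define the relative entropy
$$D(m|\mu)=\int_\R\mu^{1/b}\,\Phi\Big(\frac m\mu\Big)dx,\qquad
\Phi(q)=\frac{q-1-b(q^{1/b}-1)}{b(b-1)},$$
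with $\Phi(q)=q\log q-q+1$ if $b=1$. It is the distance attached to the convex conserved functional $\int\Phi(m/k)\,dx$. It controls $\int\min(|m-\mu|,|m-\mu|^2)\,dx$, and for $b>1$ it is comparable to this integral.

\begin{theorem}\label{T2}
For each $b\ne0,-1$ there is a set $\Sigma_b\subset I_b$, which is empty if $b\ge1$ or $b<-1$ and has no accumulation point in $I_b\cup\{1\}$ if $-1<b<1$, with the following property. Let $\mu\in X_k$ be a solitary wave with $\lambda\notin\Sigma_b$. There are $\delta,C>0$ such that, if $m_0\in X_k$ and $D(m_0|\mu)<\delta$, then for some function $y(t)$
\begin{equation}\label{main}
D\big(m(t,\cdot+y(t))\,\big|\,\mu\big)\le C\,D(m_0|\mu),\qquad t\in\R.
\end{equation}
As $t\to\pm\infty$, $m(t,\cdot+y(t))$ converges in $L^1_{\rm loc}$ to solitary waves whose speeds differ from $c$ by at most $C\,D(m_0|\mu)^{1/2}$.
\end{theorem}

The constants do not depend on $\|m_0-k\|_{H^1}$ or $\|m_0\|_{L^\infty}$. Thus, for every wave covered by \cite{LL}, one may add to $\mu$ any positive $H^1$ bump of small mass, however narrow, or any oscillation that is small in $L^2$ and keeps $m_0$ positive. In terms of the velocity $u_\mu$ of the wave, if $b\ge1$, $m_0\in X_k$ and $\|u_0-u_\mu\|_{H^2}$ is small, then \eqref{main} gives
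$$\sup_{t}\inf_y\|u(t,\cdot+y)-u_\mu\|_{H^1\cap W^{1,\infty}}\le C\|u_0-u_\mu\|_{H^2}.$$
The result of \cite{LL} requires smallness in $H^3$. For $-1<b<1$ we have not determined whether $\Sigma_b$ is empty, or whether \eqref{main} holds on it. Theorem \ref{T1} has no exceptions.

Theorem \ref{T1} follows the scheme of \cite{GSS,LP}, with a short new proof of the criterion that is valid for all $b$. That scheme cannot give Theorem \ref{T2}, since its Lyapunov functional contains $m_x$. Stability below the energy space is known for KdV solitons \cite{MV}, and from Mizumachi and Tzvetkov \cite{MT} we take the idea of deriving it from the weighted linear theory of Pego and Weinstein \cite{PW}. We combine this with the relative entropy method \cite{Da} and with monotonicity estimates of Martel--Merle type \cite{MM}. The semigroup is applied to the velocity in $L^2$, while the entropy controls its derivative. This avoids the loss of derivatives pointed out in \cite{DJL}. The key spectral fact, the absence of embedded eigenvalues, is proved by comparing the phases of an eigenfunction and of two of its integrals.

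Section \ref{s2} transforms the equation and verifies the stability criterion. Section \ref{s3} analyses the linearized equation, and Section \ref{s4} proves the two theorems.

\section{Transformation of the $b$-CH equation and the stability criterion}\label{s2}

For $r>0$ put
$$K(r)=\int_1^r(r-s)s^{-b-1}ds,\qquad
\Theta(r)=\frac{2K(r)}{(r-1)^2}=2\int_0^1\frac{(1-s)\,ds}{(1+s(r-1))^{b+1}}.$$
Then $\Theta(1)=1$, and $\Theta'$ has the sign of $-(b+1)$. For $b\ne-1$, the set $\Omega_b=\{\Theta>1\}$ is $(0,1)$ if $b>-1$ and $(1,\infty)$ if $b<-1$. It is mapped by $1/\Theta$ onto $I_b$.

\begin{lemma}\label{profile}
A solitary wave exists if and only if $b\ne0,-1$ and \eqref{range} holds. Up to translation it is $\mu=kr^{-b}$, where $r=r_\lambda$ is even, takes values in $\Omega_b$, tends to $1$ at infinity and solves
\begin{equation}\label{ode}
r''=r-1+\frac\lambda b(r^{-b}-1),\qquad r'^2=(r-1)^2(1-\lambda\Theta(r)).
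\end{equation}
Moreover $r''(0)\neq0$, and $r'$ has the sign of $b+1$ on $(0,\infty)$.
\end{lemma}

\begin{proof}
The profile equation is $(c-u_\mu)\mu'=bu_\mu'\mu$. If $b=0$, then $\mu'=0$ a.e.\ on $\{u_\mu\ne c\}$ and $\mu=c$ a.e.\ on $\{u_\mu=c\}$, so $\mu$ is constant. If $b\ne0$, then $\mu^{1/b}(c-u_\mu)=k^{1/b}(c-k)$. Hence $c\ne k$, and $r=(c-u_\mu)/(c-k)=(\mu/k)^{-1/b}$ satisfies \eqref{ode}.

At an extremum $r_0\ne1$ we have $\lambda\Theta(r_0)=1$, so $\lambda>0$. Letting $r\to1$ gives $\lambda\le1$. If $b=-1$, then $\Theta\equiv1$ and $r'\equiv0$, which is excluded. Otherwise $\Theta(r_0)\neq1$, so $r_0\in\Omega_b$ and $\lambda\in I_b$. Conversely, for $\lambda\in I_b$ the function $1-\lambda\Theta$ has exactly one zero, which is simple, and quadrature gives the wave.
\end{proof}

From now on $b\ne0,-1$ and $\kappa=\sqrt{1-\lambda}$. Since \eqref{ode} has a saddle at $r=1$, the function $r-1$ is asymptotic to a nonzero multiple of $e^{-\kappa|x|}$. The functions $r-1$, $\partial_\lambda r$ and their $x$-derivatives are $O(e^{-\kappa'|x|})$ for each $\kappa'<\kappa$, locally uniformly in $\lambda$.

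Write $u(t,x)=k+bk\,v(bkt,x-kt)$, rename $m/k$ as $m$, and let $G=(1-\partial_x^2)^{-1}$. Then $m=1+b(v-v_{xx})$, and \eqref{bCH} takes the equivalent forms
\begin{equation}\label{norm}
m_t+vm_x+bmv_x=0,\qquad
v_t+vv_x+\partial_xG\Big(v+\frac b2v^2+\frac{3-b}2v_x^2\Big)=0.
\end{equation}
The wave becomes $\mu_\lambda=r^{-b}$, $\phi_\lambda=(1-r)/\lambda$, and has speed $1/\lambda$. The symmetry $(t,x)\mapsto(-t,-x)$ allows us to consider only $t\ge0$.

The function $\Phi$ satisfies
\begin{equation}\label{Phi}
\Phi''(q)=\frac{q^{1/b-2}}{b^2},\qquad bq\Phi'(q)-\Phi(q)=\frac{q-1}b,\qquad \Phi(r^{-b})=\frac{K(r)}r.
\end{equation}
With $\rho=m^{-1/(2b)}$, define
$$A(\rho)=\int 4\rho_x^2+(\rho-\rho^{-1})^2,\qquad B(\rho)=2\int\Phi(m).$$
These are combinations of the invariants in \cite{DHH,LP}. To check their conservation, note that $\Phi(m)_t+(v\Phi(m)+\frac12v^2-\frac12v_x^2)_x=0$ by \eqref{Phi}, and that $\rho_t+v\rho_x=\frac12v_x\rho$ gives
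$$\frac{dA}{dt}=2\int(v-v_{xx})_x(\rho^2-1)=\frac2b\int m_x(m^{-1/b}-1)=0.$$
Equation \eqref{norm} is locally well posed for $v\in H^3$ \cite{EY}, and $m$ stays positive along characteristics. Since $\frac12(\rho^2-1)-\log\rho\le A/8$ pointwise, $A$ bounds $\rho$ from above and below, and then bounds $\|m-1\|_{H^1}$. So every solution in $X_1$ is global.

Let $\rho_\lambda=\sqrt{r_\lambda}$ and $\mathcal B(\lambda)=B(\rho_\lambda)$. For $b>1$ the next lemma is the criterion proved in \cite{LL}.

\begin{lemma}\label{crit}
$\mathcal B'(\lambda)<0$ for all $\lambda\in I_b$.
\end{lemma}

\begin{proof}
Let $\Gamma=(r-1)K'-2K$. Then $\Theta'=2\Gamma/(r-1)^3$, so $\Gamma>0$ on $\Omega_b$. Regard $Z=K^2/(r\Gamma)$ as a function of $\Theta$. Taking $s=\lambda\Theta(r)$ as variable in $\mathcal B=\int 2K/r\,dx$, we get from \eqref{ode}
$$\mathcal B(\lambda)=4\int_\lambda^1\frac{Z(s/\lambda)}{s\sqrt{1-s}}\,ds .$$
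Near $r=1$ we have $K\sim\frac12(r-1)^2$ and $\Gamma\sim-\frac{b+1}6(r-1)^3$. Thus $Z$ is smooth up to $\Theta=1$ and vanishes there. It suffices to show that $dZ/d\Theta>0$.

From $rK'=r-1-(b-1)K$ we obtain
$$r\Gamma=(r-1)^2-\big((b+1)(r-1)+2\big)K.$$
It follows that $Z\to\infty$ at the other end of $\Omega_b$. Indeed, if $-1<b<1$, then $K\to1/(1-b)$ and $r\Gamma\to0$. If $b\ge1$, then $K\to\infty$ and $r\Gamma=O(K)$. If $b<-1$, then $K/r\to\infty$ and $r\Gamma=O(rK)$.

Fix $z>0$. The function $K^2-zr\Gamma$ is a linear combination of
$$1,\ r,\ r^2,\ r^{1-b},\ r^{2-b},\ r^{2-2b},$$
or of $1,\log r,\log^2r,r,r\log r,r^2$ if $b=1$. By Rolle's theorem it has at most five positive zeros, counted with multiplicity. Three of them are at $r=1$. It has opposite signs near the two ends of $\Omega_b$, so it has exactly one zero in $\Omega_b$, and this zero is simple. Hence $Z$ takes each positive value once, with nonzero derivative.
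\end{proof}

The action $S=A-\lambda B$ equals $\int4\rho_x^2+U(\rho)$, where $U(\rho)=((\rho^2-1)^2-2\lambda K(\rho^2))/\rho^2$. By \eqref{ode}, $4\rho_\lambda'^2=U(\rho_\lambda)$. So $\rho_\lambda$ is a critical point of $S$, with Hessian $L=-8\partial_x^2+U''(\rho_\lambda)$.

\begin{lemma}\label{coer}
There are $c_1,C_1>0$ such that all $g\in H^1$ with $\langle g,\rho_\lambda'\rangle=0$ satisfy
$$\tfrac12\langle Lg,g\rangle+C_1|\langle\nabla B(\rho_\lambda),g\rangle|^2\ge c_1\|g\|_{H^1}^2.$$
\end{lemma}

\begin{proof}
The essential spectrum of $L$ is $[8\kappa^2,\infty)$, and $L\rho_\lambda'=0$. As $\rho_\lambda'$ has exactly one zero, $L$ has a simple kernel and one negative eigenvalue. Also $L\partial_\lambda\rho_\lambda=\nabla B(\rho_\lambda)$, so $\langle L\partial_\lambda\rho_\lambda,\partial_\lambda\rho_\lambda\rangle=\mathcal B'(\lambda)<0$. By the standard argument of \cite[Section 3]{GSS}, $L$ is coercive on the orthogonal complement of $\rho_\lambda'$ and $\nabla B(\rho_\lambda)$. The remaining direction is controlled by taking $C_1$ large.
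\end{proof}

\section{Preparations: the linearized equation}\label{s3}

In the frame of the wave, the linearization of \eqref{norm} is $h_t=\A_\lambda h$, where
$$\A_\lambda h=\frac r\lambda h'-\phi_\lambda'h-\partial_xG\big((1+b\phi_\lambda)h+(3-b)\phi_\lambda'h'\big).$$
Put $V=\lambda r^{-b-1}$ and $H=-\partial_x^2+1-V$. By \eqref{ode},
\begin{equation}\label{lin}
Hr'=0,\qquad \lambda(1-\partial_x^2)\A_\lambda h=r^{1-b}(r^bHh)'.
\end{equation}
Fix $0<a<\kappa$. We consider $\A_\lambda$ on the space $L^2_a$ with norm $\|h\|_a=\|e^{ax}h\|_{L^2}$, with domain $\{h:h,h'\in L^2_a\}$. Let $w_1=\phi_\lambda'$ and $w_2=\partial_\lambda\phi_\lambda$.

\begin{lemma}\label{spec}
The semigroup $e^{t\A_\lambda}$ on $L^2_a$ is quasi-compact. The operator $\A_\lambda$ has no eigenvalue with positive real part, and its generalized kernel is spanned by $w_1,w_2$.
\end{lemma}

\begin{proof}
$\bullet$ \emph{Quasi-compactness.} For $\re\nu=-a$ we have
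\begin{equation}\label{symbol}
\re\frac{-\lambda\nu}{1-\nu^2}\le\frac{\lambda a}{1-a^2}<a.
\end{equation}
Let $\vartheta=r^{b-5/2}\exp\big(a\int_0^x(r^{-1}-1)\big)$, and use the equivalent norm $\|h\|_*=\|\vartheta h\|_a$. Set
$$\A^0=r\partial_x+(b-2)r'-\lambda\vartheta^{-1}\partial_xG\vartheta.$$
Since $\partial_xG(r'h')=(G-1)(r'h)-\partial_xG(r''h)$, the difference $\lambda\A_\lambda-\A^0$ consists of $G$ and $\partial_xG$ composed with decaying multipliers, and of $\lambda\vartheta^{-1}[\partial_xG,\vartheta]$. All these operators are Hilbert--Schmidt on $L^2_a$. Integration by parts and \eqref{symbol} give
\begin{equation}\label{diss}
\re\langle\A^0h,h\rangle_*\le-\Big(a-\frac{\lambda a}{1-a^2}\Big)\|h\|_*^2 .
\end{equation}
So $\A^0$, a bounded perturbation of a transport operator, generates an exponentially decaying semigroup. A compact perturbation of such a generator generates a quasi-compact semigroup \cite[Section V.3]{EN}.

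$\bullet$ \emph{Behaviour at infinity.} By \eqref{lin}, a solution of $\lambda\A_\lambda h=\sigma h$ is smooth and solves a third-order ODE whose coefficients converge exponentially. The limiting characteristic equation is
\begin{equation}\label{char}
\sigma=\nu-\frac{\lambda\nu}{1-\nu^2}.
\end{equation}
Let $\re\sigma\ge0$. Since \eqref{symbol} holds for every $a\in(0,\kappa)$, no root has $-\kappa<\re\nu<0$. For large $\sigma>0$ the roots are close to $-1,1,\sigma$. Hence exactly one root has $\re\nu\le-\kappa$. The other two have $\re\nu\ge0$, strictly if $\re\sigma>0$. By the asymptotic theory of linear ODEs \cite[Chapter 3]{CL}, the solutions lying in $L^2_a$ near $+\infty$ form a line. If $\re\sigma>0$, an eigenfunction decays exponentially at both ends.

$\bullet$ \emph{The generalized kernel.} We have $\A_\lambda w_1=0$ and $\A_\lambda w_2=\lambda^{-2}w_1$, and the kernel is one-dimensional by the previous step. The functional $\ell(h)=\int\Phi'(\mu_\lambda)(h-h'')$ extends continuously to $L^2_a$. Since $(r^{1-b}\Phi'(\mu_\lambda))'=-r^{-b}r'/b$, formula \eqref{lin} gives $\lambda\ell(\A_\lambda h)=b^{-1}\int r'Hh=0$. But $\ell(w_2)=\mathcal B'(\lambda)/(2b)\ne0$. So the Jordan chain ends at $w_2$.

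$\bullet$ \emph{Unstable eigenvalues.} Let $X(\rho)=(\lambda^{-1}-v)\rho_x+\frac12v_x\rho$ be the vector field in the moving frame. Conservation of $S$ means that $\langle\nabla S(\rho),X(\rho)\rangle=0$. Both factors vanish at $\rho_\lambda$, so expansion to second order gives $\re\langle Lg,X'(\rho_\lambda)g\rangle=0$ for $g\in H^\infty$. If $h$ is an eigenfunction with $\re\sigma>0$, then $g=-\rho_\lambda(h-h'')/(2\mu_\lambda)$ satisfies $\lambda X'(\rho_\lambda)g=\sigma g$. Thus $\langle Lg,g\rangle=0$. Also $\langle\nabla B(\rho_\lambda),g\rangle=2b\ell(h)=0$. By Lemma \ref{coer}, $g$ is a multiple of $\rho_\lambda'$, which contradicts $\sigma\ne0$.
\end{proof}

Let $\Sigma_b$ be the set of $\lambda\in I_b$ for which $\A_\lambda$ has a nonzero imaginary eigenvalue. The first step of the next proof shows that it does not depend on $a$.

\begin{lemma}\label{phase}
If $b\ge1$, or $b<-1$, or $-1<b<1$ and $r_\lambda\ge3/4$, then $\lambda\notin\Sigma_b$.
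\end{lemma}

\begin{proof}
Suppose that $\lambda\A_\lambda h=i\omega h$ with $h\ne0$. By conjugation we may take $\omega>0$. Put $\xi=-Hh/(i\omega V)$ and $f=r\xi'-r'\xi$. Then \eqref{lin} gives
\begin{equation}\label{sys}
Hh=-i\omega V\xi,\qquad h-h''=-Vf,\qquad h=i\omega\xi-f,
\end{equation}
and therefore
\begin{equation}\label{xi}
i\omega(\xi-\xi'')=Hf=-(r\xi'')'+(r''+r-Vr)\xi'.
\end{equation}

$\bullet$ \emph{Flux and symmetry.} For $\sigma=i\omega$ the roots of \eqref{char} are $-\gamma$, $\bar\gamma$ and $i\zeta$, where $\re\gamma\ge\kappa$ and $\omega=\zeta(\kappa^2+\zeta^2)/(1+\zeta^2)$. At $+\infty$, $\xi$ and its derivatives behave like those of a nonzero multiple of $e^{-\gamma x}$. Multiplying \eqref{xi} by $\bar\xi'$, taking imaginary parts and integrating from $+\infty$, we find
\begin{equation}\label{flux}
2r\im(\bar\xi'\xi'')+\omega(|\xi|^2-|\xi'|^2)=0.
\end{equation}
At $-\infty$ we have $\xi=C_0e^{i\zeta x}+o(1)$, and the left side of \eqref{flux} tends to
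$$|C_0|^2\,\zeta\,\frac{\zeta^4+(3-\kappa^2)\zeta^2+\kappa^2}{1+\zeta^2}.$$
So $C_0=0$, and $\xi,h=O(e^{-\kappa|x|})$. The function $\bar\xi(-x)$ also solves \eqref{xi} and decays at $+\infty$, so it is a multiple of $\xi$. Hence $|\xi|$ is even, and
\begin{equation}\label{sym}
\re(\bar\xi\xi')(0)=0.
\end{equation}
We shall contradict this.

$\bullet$ \emph{Five inequalities.} On $[0,\infty)$ let $p=|r'|$. Then $Hp=0$, $p'r'=pr''$, $p(0)=0$ and $p'(0)>0$. Define
$$P(x)=\int_x^\infty Vp\,\xi\,ds,\qquad Q(x)=\int_x^\infty e^{-s}V\big(r+(b-1)r'\big)\xi\,ds.$$
Under our hypotheses $r+(b-1)r'>0$. In the third case this follows from $0\le r'\le1-r\le1/4$. Differentiating and using \eqref{sys}, one checks that
\begin{equation}\label{PQ}
i\omega P=p'h-ph',\qquad e^xQ=Vr\xi-h-h'.
\end{equation}
Consider the inequalities
\begin{equation}\label{five}
\begin{gathered}
\re(\bar\xi\xi')<0,\qquad\im(\bar\xi\xi')<0,\qquad\re(\bar\xi h)>0,\\
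\im(\bar\xi P)<0,\qquad\im(\bar\xi Q)<0.
\end{gathered}
\end{equation}
Equation \eqref{char} reads $i\omega=-\gamma+\lambda(\gamma-|\gamma|^2\bar\gamma)/|1-\gamma^2|^2$. Its real part gives $\lambda(1-|\gamma|^2)=|1-\gamma^2|^2$, and then its imaginary part gives $\im\gamma>0$. As $x\to+\infty$,
$$\frac{\xi'}\xi\to-\gamma,\qquad\frac h\xi\to i\omega+\gamma,\qquad\frac P{p\xi}\to\frac\lambda{\kappa+\gamma},\qquad\frac{e^xQ}\xi\to\frac\lambda{1+\gamma}.$$
So \eqref{five} holds for large $x$. Let $x_0\ge0$ be the least number such that it holds on $(x_0,\infty)$. There $|\xi|$ decreases, so we may normalize $\xi(x_0)=1$. Write $\xi'(x_0)=\alpha+i\beta$. At $x_0$ we have
$$\alpha\le0,\quad\beta\le0,\quad\re h\ge0,\quad\im h=\omega-r\beta\ge\omega,\quad\im P\le0,\quad\im Q\le0.$$
Below, functions outside integrals are evaluated at $x_0$ unless stated otherwise.

$\bullet$ \emph{A Wronskian bound.} Let $M=-\im(\bar hh')$. On $(x_0,\infty)$, \eqref{sys} gives
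$$\big(\im(\bar hh')\big)'=\omega V\re(\bar\xi h)=-\frac{\lambda\omega}2r^{2-b}\Big(\frac{|\xi|^2}{r^2}\Big)'.$$
Hence $M>0$ and
$$M=\frac{\lambda\omega}2\Big(r^{-b}+(2-b)\int_{x_0}^\infty r^{-b-1}r'|\xi|^2ds\Big).$$
The second term in the parentheses is nonpositive if $b\ge2$ or $b<-1$. Since $|\xi|\le1$, it is at most $(2-b)(r^{-b}-1)/b$ if $1\le b<2$, and at most $(2-b)(1-r)r^{-b-1}$ in the third case. In all cases it is less than $r^{-b}$. Therefore
\begin{equation}\label{M}
0<M<\omega Vr.
\end{equation}

$\bullet$ \emph{The inequalities are strict at $x_0$.} If $x_0>0$, then \eqref{PQ} gives $\omega\re(\bar hP)=pM>0$. As $\im h\,\im P\le0$, we get $\re h\,\re P>0$. So $\re h>0$ and $\re P>0$. If $x_0=0$, then $\re P=p'\im h/\omega>0$ as well.

Write $\xi=|\xi|e^{i\varphi}$, so that $\varphi'<0$ on $(x_0,\infty)$. Since $P'/\xi$ is real,
$$\big(\im(e^{-i\varphi}P)\big)'=-\varphi'\re(e^{-i\varphi}P).$$
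This is positive just to the right of $x_0$. Thus $\im(e^{-i\varphi}P)$ is negative and increasing there, and so $\im P<0$ at $x_0$.

Suppose that $\im Q=0$. Then $h+h'$ is real by \eqref{PQ}, and $M=(h+h')\im h$. By \eqref{M}, $h+h'<Vr$, that is, $Q>0$. The argument just used for $P$ now gives $\im Q<0$, a contradiction. Hence $\im Q<0$.

Next we use $h'=i\omega\xi'-r\xi''+r''\xi$. If $\beta=0$, then \eqref{PQ} and \eqref{flux} give
$$2\alpha e^{x_0}\im Q=2\alpha\big(r\im\xi''-\omega(1+\alpha)\big)=-\omega(1+\alpha)^2.$$
The left side is nonnegative and the right side is nonpositive. They cannot both vanish, so $\beta<0$. If $\alpha=0$, the same two formulas give
$$-\omega\beta\im P=p\beta(\omega\beta+r\re\xi'')=\tfrac12p\,\omega(1+\beta^2)\ge0,$$
whereas $\beta<0$ and $\im P<0$. So $\alpha<0$.

If $x_0>0$, we have proved all of \eqref{five} at $x_0$, contrary to minimality. Therefore $x_0=0$, and $\alpha<0$ contradicts \eqref{sym}.
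\end{proof}

For the remaining waves we use analytic continuation, as in \cite{PW}.

\begin{lemma}\label{discrete}
If $-1<b<1$, then $\Sigma_b$ has no accumulation point in $I_b\cup\{1\}$.
\end{lemma}

\begin{proof}
As $\lambda\to1$ we have $r_\lambda\to1$ uniformly, so $\Sigma_b$ avoids a neighbourhood of $1$ by Lemma \ref{phase}. The accumulation points form a closed subset of the interval $I_b$. It suffices to show that this subset is open.

Let $\lambda_n\to\lambda_*\in I_b$ with $\lambda_n\ne\lambda_*$, and let $i\omega_n\ne0$ be an eigenvalue of $\A_{\lambda_n}$. Fix $0<a<\kappa(\lambda_*)$. Since $H$ is invertible on even functions, the implicit function theorem shows that $r_\lambda-1$ is analytic in $\lambda$ with values in every $H^j$. So $\A_\lambda$ is an analytic family of type (A) near $\lambda_*$. In particular, its eigenvalues near an isolated eigenvalue of $\A_{\lambda_*}$ of finite multiplicity have constant total multiplicity, and they are the determinations of finitely many Puiseux series \cite[Chapter VII]{Ka}.

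If $|\omega_n|\to\infty$ along a subsequence, the normalized eigenfunctions tend weakly to zero. Their images under the compact operators $\lambda\A_\lambda-\A^0$, which are norm continuous in $\lambda$, then tend strongly to zero. This contradicts \eqref{diss}. Nor can $\omega_n$ accumulate at $0$, since the eigenvalue $0$ has multiplicity two for every $\lambda$. So we may assume that $\omega_n\to\omega_*\neq0$.

One of the series at $i\omega_*$, written as $\sum c_js^j$ with $\lambda=\lambda_*\pm s^n$, is imaginary along a sequence $s\downarrow0$. Hence all $c_j$ are imaginary. Suppose that $j$ is the least index not divisible by $n$ with $c_j\ne0$. Replacing $s>0$ by $se^{i\pi/n}$ or $se^{-i\pi/n}$ keeps $\lambda$ real. For one of these choices the eigenvalue has real part $|c_j\sin(\pi j/n)|s^j+O(s^{j+1})>0$, contrary to Lemma \ref{spec}. So the series is a power series in $\lambda-\lambda_*$ with imaginary coefficients, and $\Sigma_b$ contains a neighbourhood of $\lambda_*$.
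\end{proof}

Choose real functions $\ell_1,\ell_2\in C_c^\infty(\R)$ with $\langle w_i,\ell_j\rangle=\delta_{ij}$.

\begin{lemma}\label{decay}
Let $\lambda\notin\Sigma_b$. Suppose that on $[0,T]$ we have $g_t-\A_\lambda g-F\in\operatorname{span}(w_1,w_2)$ and $\langle g,\ell_1\rangle=\langle g,\ell_2\rangle=0$. Then, with $C$ independent of $T$,
$$\int_0^T\|g\|_a^2\,dt\le C\|g(0)\|_a^2+C\int_0^T\|F\|_a^2\,dt.$$
\end{lemma}

\begin{proof}
A quasi-compact semigroup decays exponentially on the spectral complement of the finitely many eigenvalues with $\re\sigma\ge0$ \cite[Section V.3]{EN}. Here the only such eigenvalue is $0$. If $\Pi$ is the projection onto that complement, Duhamel's formula and Young's inequality give the estimate for $\Pi g$. Finally, $g=\Pi g-\sum_i\langle\Pi g,\ell_i\rangle w_i$.
\end{proof}

\section{The proofs of the main results}\label{s4}

\begin{proof}[Proof of Theorem \ref{T1}]
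The functional $\Lambda=S-S(\rho_\lambda)+C_1(B-\mathcal B(\lambda))^2$ is conserved and translation invariant, and
$$\Lambda(\rho_\lambda+g)=\tfrac12\langle Lg,g\rangle+C_1\langle\nabla B(\rho_\lambda),g\rangle^2+O(\|g\|_{H^1}^3).$$
Any $\rho$ near the orbit of $\rho_\lambda$ can be translated so that $g\perp\rho_\lambda'$ and $\|g\|_{H^1}$ is comparable to the distance from the orbit. By Lemma \ref{coer}, $\Lambda$ is comparable to the square of this distance. The map $m\mapsto\rho$ is bi-Lipschitz in $H^1$ near the orbit, so continuity in time finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
The assertions about $\Sigma_b$ are Lemmas \ref{phase} and \ref{discrete}. Fix $\lambda_0\notin\Sigma_b$. Let $\kappa$, $\A$, $w_i$, $\ell_i$ refer to $\lambda_0$, and put $a=\kappa/16$ and $D_0=D(m_0|\mu_{\lambda_0})$. Constants depend only on $b$, $\lambda_0$ and the indicated parameters.

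$\bullet$ \emph{The entropy density.} By \eqref{Phi},
\begin{equation}\label{breg}
\eta(m|\mu):=\mu^{1/b}\Phi(m/\mu)=\Phi(m)-\Phi(\mu)-\Phi'(\mu)(m-\mu).
\end{equation}
For $\mu,\tilde\mu$ in a compact subset of $(0,\infty)$ and all $m>0$,
\begin{equation}\label{tri}
\min(|m-\mu|,|m-\mu|^2)\le C\eta(m|\mu),\qquad
\eta(m|\tilde\mu)\le C\eta(m|\mu)+C|\mu-\tilde\mu|^2.
\end{equation}
The first inequality follows from strict convexity. The second follows from the first and the identity
$$\eta(m|\tilde\mu)=\eta(m|\mu)+\eta(\mu|\tilde\mu)+(\Phi'(\mu)-\Phi'(\tilde\mu))(m-\mu).$$

$\bullet$ \emph{Modulation.} While $v(t)$ is close in $L^2$ to the orbit of $\phi_{\lambda_0}$, the implicit function theorem gives $C^1$ functions $\lambda(t)$, $y(t)$ such that
$$h=v(t,\cdot+y(t))-\phi_{\lambda(t)}\quad\text{satisfies}\quad\langle h,\ell_1\rangle=\langle h,\ell_2\rangle=0.$$
From now on $m$ is also translated by $y(t)$. We write $r=r_{\lambda(t)}$, $\mu=\mu_{\lambda(t)}$ and
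\begin{gather*}
N=h-h_{xx}=\frac{m-\mu}b,\qquad\eta=\eta(m|\mu),\qquad D=\int\eta,\qquad d=\dot y-\frac1\lambda,\\
E=\int\sech\Big(\frac{\kappa x}2\Big)(h^2+h_x^2),\qquad E_0=\int\sech\Big(\frac{\kappa x}2\Big)h^2.
\end{gather*}
If $D\le1$, then by \eqref{tri} $N$ is the sum of a function that is $O(\sqrt D)$ in $L^2$ and one that is $O(D)$ in $L^1$. Hence $\|h\|_{H^1\cap W^{1,\infty}}\le C\sqrt D$. In the same way $|\lambda(0)-\lambda_0|+|y(0)|\le C\sqrt{D_0}$, so $D(0)\le CD_0$.

Assume that on a finite interval $[0,T]$
\begin{equation}\label{boot}
D(t)+|\lambda(t)-\lambda_0|^2\le\delta_1^2,
\end{equation}
where $\delta_1$ will be fixed below. Put $J=\int_0^TE\,dt$ and $J_0=\int_0^TE_0\,dt$. Our goal is the bound $J\le CD_0$. By \eqref{norm},
\begin{equation}\label{heq}
\begin{aligned}
h_t&=\A h+d\,\phi_\lambda'-\dot\lambda\,\partial_\lambda\phi_\lambda+F_0,\\
F_0&=d\,h_x+(\A_\lambda-\A)h-hh_x-\partial_xG\Big(\frac b2h^2+\frac{3-b}2h_x^2\Big).
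\end{aligned}
\end{equation}
Pairing with $\ell_1,\ell_2$ gives
\begin{equation}\label{mod}
|d|+|\dot\lambda|\le C\sqrt E\le C\delta_1.
\end{equation}

$\bullet$ \emph{The entropy controls the velocity.} As a function of $N$, $\eta$ is convex and equals $\frac12r^{2b-1}N^2+O(N^3)$ near $0$. Its Legendre transform near $0$ is therefore $\frac12r^{1-2b}s^2+O(s^3)$. Thus there is $c_0>0$ such that, for all $\varepsilon>0$,
\begin{equation}\label{young}
hN\le\varepsilon\eta+\Big(r^{1-2b}+\frac{C|h|}\varepsilon\Big)\frac{h^2}{2\varepsilon}\qquad\text{if }|h|\le c_0\varepsilon.
\end{equation}
We combine this with the identity
$$\int\varpi hN=\int\varpi(h^2+h_x^2)-\frac12\int\varpi''h^2$$
for a weight $\varpi$. Let $\chi=\sech(\alpha(x-R))$ with $0<\alpha\le\kappa/4$ and $R\ge0$. Then $|\chi''|\le\alpha^2\chi$ and $\chi\le2e^{\alpha(x-R)}$. We make three choices: $\varpi=\chi$ with $\varepsilon$ large, $\varpi=\sech(\kappa x/2)$ with $\varepsilon$ small, and $\varpi=\chi r$ with $\varepsilon=1$. For small $\delta_1$ they give, respectively,
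\begin{gather}
\int\chi(h^2+h_x^2)\le C\int\chi\eta,\label{a}\\
E\le\varepsilon\int\sech\Big(\frac{\kappa x}2\Big)\eta+C_\varepsilon E_0,\label{b}\\
\frac{1-\alpha^2-C\delta_1}2\int\chi h^2\le\int\chi r\eta+Ce^{-\alpha R}E.\label{c}
\end{gather}
In \eqref{c} we used that $r-1,r',r''$ are $O(e^{-3\kappa|x|/4})$.

$\bullet$ \emph{The entropy flux.} In the moving frame the transport velocity is $W=h-d-r/\lambda$. Put
$$Y=h_x-\frac{(h-d)r'+\dot\lambda\,\partial_\lambda r}r,\qquad q=\frac m\mu.$$
Then $q_t+Wq_x=-bqY$ and $(1/r)_t+(W/r)_x=Y/r$. Since $\eta=\Phi(q)/r$, \eqref{Phi} yields
$$\eta_t+(W\eta)_x=-r^{b-1}NY.$$
Multiply by a weight $\psi$ with $\psi,\psi'$ bounded, and integrate. We have $Nh_x=\frac12(h^2-h_x^2)_x$, and in the other terms we integrate $h_{xx}$ by parts once. Using \eqref{mod} and the decay of $r-1$, $\partial_\lambda r$ and their derivatives, we get
\begin{equation}\label{ent}
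\Big|\frac d{dt}\int\psi\eta-\int\psi'W\eta-\frac12\int\psi'(h^2-h_x^2)\Big|
\le C\big\|e^{-\kappa|x|/4}(|\psi|+|\psi'|)\big\|_{L^\infty}E.
\end{equation}
The choice $\psi=1$ gives
\begin{equation}\label{Ddot}
|\dot D|\le CE.
\end{equation}
Now take $\psi=\int_{-\infty}^x\chi$. Then $\psi\le\pi/\alpha$ and $\psi+\chi\le C_\alpha e^{\alpha(x-R)}$. By \eqref{ent} and \eqref{c},
$$\frac d{dt}\int\psi\eta\le-\Big(\frac1\lambda-C\delta_1-\frac1{1-\alpha^2-C\delta_1}\Big)\int\chi r\eta+C_\alpha e^{-\alpha R}E.$$
Since $\lambda_0<1-\kappa^2/16$, the factor in parentheses is bounded below by a positive constant when $\delta_1$ is small. Hence, uniformly in $R\ge0$,
\begin{equation}\label{mono}
\mathcal I(\alpha,R):=\int_0^T\!\!\int\sech(\alpha(x-R))\,\eta\,dx\,dt\le C_\alpha\big(D_0+e^{-\alpha R}J\big).
\end{equation}
By \eqref{b}, $J\le\varepsilon\,\mathcal I(\kappa/4,0)+C_\varepsilon J_0$. Fixing a small $\varepsilon$, we obtain
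\begin{equation}\label{JJ0}
J\le C(D_0+J_0).
\end{equation}

$\bullet$ \emph{The estimate near the wave.} Let $\theta(x)=\theta_0(x-R)$, where $\theta_0$ is smooth, takes values in $[0,1]$, and equals $1$ for $x\le0$ and $0$ for $x\ge1$. For large $R$, the function $g=\theta h$ is orthogonal to $\ell_1,\ell_2$. By \eqref{heq} it solves $g_t=\A g+d\,w_1-\dot\lambda w_2+F$, where
$$F=[\theta,\A]h+\theta F_0+d(\theta\phi_\lambda'-w_1)-\dot\lambda(\theta\partial_\lambda\phi_\lambda-w_2).$$
We estimate these terms in turn.

If $\theta(x)\ne\theta(s)$, then $|x-s|\ge|x-R|+|s-R|-2$. Therefore
$$|[\theta,\A]h|\le C\,\mathbf 1_{[R,R+1]}|h|+Ce^{-|x-R|}\int e^{-|s-R|}(|h|+|h_x|)\,ds,$$
and \eqref{a} gives
$$\int_0^T\|[\theta,\A]h\|_a^2\,dt\le Ce^{2aR}\,\mathcal I(\kappa/4,R).$$
Next, $|F_0|\le C\delta_1(1+G)(|h|+|h_x|)$ and $\theta e^{ax}\le C_R\sech(ax)$. The operator $G$ is bounded on $L^2(\sech(2ax)\,dx)$, so \eqref{a} gives
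$$\int_0^T\|\theta F_0\|_a^2\,dt\le C_R\,\delta_1^2\,\mathcal I(\kappa/8,0).$$
By \eqref{mod}, the last two terms of $F$ have squared norm at most $(o(1)+C\delta_1^2)E$. Here and below, $o(1)$ tends to zero as $R\to\infty$, independently of $T$ and of the solution.

Now apply Lemma \ref{decay} and \eqref{mono}. Since $2a=\kappa/8<\kappa/4$ and $\|g(0)\|_a^2\le C_RD_0$,
$$\int_0^T\|g\|_a^2\,dt\le C_RD_0+\big(o(1)+C_R\delta_1^2\big)J.$$
The weight $\sech(\kappa x/2)$ is at most $Ce^{2ax}$ for $x\le R$, and at most $Ce^{-\kappa R/2}\sech(\kappa(x-R)/4)$ for $x\ge R$. Using \eqref{a} and \eqref{mono} again,
$$J_0\le C\int_0^T\|g\|_a^2\,dt+Ce^{-\kappa R/2}\,\mathcal I(\kappa/4,R)\le C_RD_0+\big(o(1)+C_R\delta_1^2\big)J.$$
We fix $R$ large and then $\delta_1$ small. Together with \eqref{JJ0}, this gives $J\le CD_0$.

$\bullet$ \emph{Conclusion.} By \eqref{Ddot}, $D(t)\le CD_0$ on $[0,T]$. Integrating \eqref{breg}, we find
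\begin{equation}\label{Bcons}
2\int\Phi(m)=\mathcal B(\lambda)+2D+O(\sqrt E).
\end{equation}
The left side is conserved, and initially it equals $\mathcal B(\lambda_0)+O(\sqrt{D_0})$. Lemma \ref{crit} then gives $|\lambda(t)-\lambda_0|\le C\sqrt{D_0}$. If $D_0$ is small, these bounds strictly improve \eqref{boot}, so by continuity they hold for all $t\ge0$. Estimate \eqref{main} follows from \eqref{tri}.

Finally, $E$ is integrable on $(0,\infty)$, so $D(t)$ converges by \eqref{Ddot}. The function $\int\sech(\kappa x/4)\,\eta\,dx$ is integrable in time by \eqref{mono}, and its derivative is bounded by \eqref{ent}. It therefore tends to zero, and so does $E$ by \eqref{a}. Now \eqref{Bcons} and Lemma \ref{crit} show that $\lambda(t)$ has a limit $\lambda_+$, with $|\lambda_+-\lambda_0|\le C\sqrt{D_0}$. By \eqref{tri}, the translated solution tends to $\mu_{\lambda_+}$ in $L^1_{\rm loc}$. Negative times follow by symmetry.
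\end{proof}

\end{document}
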